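\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Compact subsystems and disjointness]{Compact subsystems and relative
disjointness of W*-dynamical systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duvenhage's description of the largest compact
subsystem of a W*-dynamical system, and of his characterization of this
subsystem by relative disjointness. A single Hilbert--Schmidt operator,
constructed over the real numbers, and the bicommutant theorem take the place
of compact groups and harmonic analysis. The proof applies to arbitrary groups
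and does not assume ergodicity.
\end{abstract}

\maketitle

\section{Introduction}

A measure preserving system has a largest compact factor, which accounts for
all of its correlations with compact systems. Duvenhage \cite{D3} proved the
corresponding statement for an abelian group acting on a von Neumann algebra
$A$ and preserving a faithful normal state. He showed that the eigenoperators
generate the largest compact subsystem $\mathbf{A}^K$ \cite[Theorem 5.4]{D3},
and that a compact modular subsystem is all of $\mathbf{A}^K$ exactly when the
system is disjoint over it from compact systems \cite[Theorem 5.6]{D3}. Our aim
is to give a simple proof of these two theorems.

The main difficulty is to pass from the Hilbert space back to the algebra: if
$\Omega$ is the cyclic vector and $a\Omega$ has a totally bounded orbit, one
must show that $a\in A^K$. Following Niculescu, Str\"oh and Zsid\'o
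\cite[Section 4]{NSZ}, the proof in \cite{D3} builds a compact group of maps on
the space of all such $a$. It uses a recurrence theorem and Ellis's theorem to
do so, and then the Bohr compactification, Haar measure and Plancherel's
theorem. Separate arguments are needed to produce eigenoperators, and to relate
totally bounded orbits to eigenvectors.

Later work has widened the setting. B\'atkai, Groh, Kunszenti-Kov\'acs and
Schreiber \cite{BGKS} describe the compact part of the algebra for general
semigroups, by means of compact semitopological semigroups and the theorems of
Ellis and Peter--Weyl. Runde and Viselter \cite{RV} treat quantum semigroups,
again through a compactification. Bannon, Cameron and Mukherjee \cite{BCM2}
extend the disjointness theorem to ergodic actions of separable locally compact
groups, for joinings which also respect the modular groups. They rely on their
analysis of ergodic actions in \cite{BCM} and on the modular theory of Markov
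maps.

Our proof has two steps. We first average the rank one operators along the
orbit of a self-adjoint element, regarding the Hilbert space as a real one. The
eigenspaces of the average supply self-adjoint approximants whose orbits span
finite dimensional spaces. These approximants need not be bounded in norm, but
their adjoints are under control, and the second step is a one-line computation
which turns this control into membership of the bicommutant. Neither step uses
a compact group, harmonic analysis or modular theory. The last of these enters
only through the definition of modular subsystems and of joinings over them. No
assumption on the group is needed, so the disjointness theorem is obtained for
all groups, without ergodicity.

The devices involved are classical. Invariant compact operators go back to
Peter and Weyl and to Koopman and von Neumann; for their use with compact
extensions see \cite[Chapter 6]{F}, and \cite{JS} in the tracial case.
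Averaging by minimizing a norm is the method of Alaoglu and Birkhoff \cite{AB}.
The bicommutant computation is of the kind used to show that a closed operator
is affiliated with a von Neumann algebra \cite[Section 2.5.2]{BR}. What we add
is their combination over the reals, which removes the need for a trace. Our
treatment of joinings is a condensed form of that in \cite{D, D3}.

Section 2 fixes the setting, and Section 3 reduces relative disjointness to a
statement about intertwining operators. In Section 4 this quickly gives the
characterization of relative ergodicity in \cite[Theorem 4.3]{D3}. The two main
theorems are proved in Section 5, which does not depend on Section 4.

\section{Definitions and background}

The terminology is that of \cite{D3}. Throughout, $G$ is an arbitrary group
without topology, and inner products are linear in the second variable.

\begin{definition}
A \emph{system} $\mathbf{A}=(A,\mu,\alpha)$ is a von Neumann algebra $A$ with a
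faithful normal state $\mu$ and an action $\alpha$ of $G$ by $\mu$-preserving
$\ast$-automorphisms. A \emph{subsystem} $\mathbf{F}$ is given by an
$\alpha$-invariant unital von Neumann subalgebra $F$, with the restricted state
and action. It is \emph{modular} if $F$ is also invariant under the modular
group $\sigma^\mu$ of $\mu$.
\end{definition}

We let $A$ act on its GNS space $H$, with cyclic and separating vector
$\Omega$. Thus both $A\Omega$ and $A'\Omega$ are dense in $H$. The unitaries
$U_g$ are defined by $U_ga\Omega=\alpha_g(a)\Omega$. For a second system
$\mathbf{B}=(B,\nu,\beta)$ the corresponding objects are $H_\nu$, $\Omega_\nu$
and $V_g$. Its \emph{commutant} $\tilde{\mathbf{B}}$ is the algebra $B'$ with
the state $\tilde\nu(b)=\langle\Omega_\nu,b\Omega_\nu\rangle$ and the action
$b\mapsto V_gbV_g^*$. The self-adjoint part of a set $X$ of operators is
written $X_{sa}$.

\begin{definition}
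A \emph{joining} of two systems is a state on the algebraic tensor product of
their algebras which is invariant under the diagonal action and has the two
given states as marginals. The systems are \emph{disjoint} if the product state
is their only joining.
\end{definition}

We use the following standard facts of modular theory; see
\cite[Corollary VIII.1.4 and Theorem IX.4.2]{T} and \cite[Section 10]{St}.
\begin{itemize}
\item[(M1)] Each $\alpha_g$ commutes with each $\sigma^\mu_t$.
\item[(M2)] Let $F$ be a $\sigma^\mu$-invariant von Neumann subalgebra of $A$.
The modular group of $\mu|_F$ is the restriction of $\sigma^\mu$, and the
modular conjugation maps $\overline{F\Omega}$ onto itself. There is a
completely positive $\mu$-preserving conditional expectation $D:A\to F$, and
$D(a)\Omega$ is the orthogonal projection of $a\Omega$ onto
$\overline{F\Omega}$.
\end{itemize}

Our averaging arguments rest on two elementary observations.

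\begin{lemma}\label{convex}
\emph{(a)} A non-empty closed convex subset of a real or complex Hilbert space
has an element of least norm, and this element is fixed by every linear
isometry which maps the set into itself.

\emph{(b)} If $X$ is a bounded subset of $A$, or of $A_{sa}$, then the closed
convex hull of $X\Omega$ lies in $A\Omega$, or in $A_{sa}\Omega$, respectively.
\end{lemma}

\begin{proof}
(a) The element of least norm exists and is unique.

(b) The closed balls of $A$ and of $A_{sa}$ are convex, and compact in the weak
operator topology. Their images under $b\mapsto b\Omega$ are therefore convex
and weakly compact, hence closed.
\end{proof}

\section{Joinings over a subsystem}

Let $\mathbf{F}$ be a modular subsystem of $\mathbf{A}$, with state $\lambda$
and conditional expectation $D$. Suppose that it is also a modular subsystem of
$\mathbf{B}$, through an equivariant state preserving imbedding $\eta:F\to B$.
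With $J$ the modular conjugation of $\nu$, the algebra $\tilde F=J\eta(F)J$
gives a modular subsystem of $\tilde{\mathbf{B}}$. Let $\tilde D$ be its
conditional expectation. By (M2),
\[
H_\eta:=\overline{\eta(F)\Omega_\nu}=\overline{\tilde F\Omega_\nu}.
\]
The following is the definition in \cite[Section 3]{D3}, with $H_\eta$ taken as
the GNS space of $\lambda$.

\begin{definition}
A joining of $\mathbf{A}$ and $\tilde{\mathbf{B}}$ is \emph{over} $\mathbf{F}$
if its restriction to $F\odot\tilde F$ is
\[
\Delta_\lambda(f\otimes b)=\langle\Omega_\nu,\eta(f)b\Omega_\nu\rangle .
\]
The \emph{relatively independent joining} is
$\mu\odot_\lambda\tilde\nu=\Delta_\lambda\circ(D\odot\tilde D)$. If there is no
other joining over $\mathbf{F}$, then $\mathbf{A}$ and $\tilde{\mathbf{B}}$ are
\emph{disjoint over} $\mathbf{F}$.
\end{definition}

Since $\tilde D(b)\Omega_\nu$ is the projection of $b\Omega_\nu$ onto $H_\eta$,
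we can drop $\tilde D$:
\begin{equation}\label{rij}
\mu\odot_\lambda\tilde\nu(a\otimes b)
=\langle\Omega_\nu,\eta(D(a))b\Omega_\nu\rangle
\qquad(a\in A,\ b\in B').
\end{equation}
This formula shows that $\mu\odot_\lambda\tilde\nu$ is indeed a joining over
$\mathbf{F}$. Its marginals and its restriction to $F\odot\tilde F$ can be read
off. It is positive because $\eta\circ D$ is completely positive with values in
$B$. It is invariant because the projection onto $\overline{F\Omega}$ commutes
with $U_g$, so that $D\circ\alpha_g=\alpha_g\circ D$.

\begin{proposition}\label{criterion}
Let $\mathbf{F}$ be a modular subsystem of $\mathbf{A}$.

\emph{(a)} Let $\mathbf{F}$ also be a modular subsystem of $\mathbf{B}$.
Suppose that every bounded operator $R:H_\nu\to H$ satisfying $RV_g=U_gR$ for
all $g$ has its range in $\overline{F\Omega}$. Then $\mathbf{A}$ and
$\tilde{\mathbf{B}}$ are disjoint over $\mathbf{F}$.

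\emph{(b)} Let $\mathbf{B}$ be a modular subsystem of $\mathbf{A}$ with
$F\subset B$. Then $\mathbf{F}$ is modular in $\mathbf{B}$, and if $\mathbf{A}$
and $\tilde{\mathbf{B}}$ are disjoint over $\mathbf{F}$, then $F=B$.
\end{proposition}

\begin{proof}
(a) Let $\omega$ be a joining over $\mathbf{F}$. By the Cauchy--Schwarz
inequality there is a contraction $R:H_\nu\to H$ with
\[
\omega(a^*\otimes b)=\langle a\Omega,Rb\Omega_\nu\rangle
\qquad(a\in A,\ b\in B'),
\]
and invariance of $\omega$ gives $RV_g=U_gR$. For $f\in F$, letting $b$ range
over $\tilde F$ shows that the projection of $R^*f\Omega$ onto $H_\eta$ is
$\eta(f)\Omega_\nu$. As $\|R^*f\Omega\|\le\|f\Omega\|=\|\eta(f)\Omega_\nu\|$,
it follows that $R^*f\Omega=\eta(f)\Omega_\nu$. The range of $R$ lies in
$\overline{F\Omega}$, so for all $a\in A$ and $b\in B'$,
\[
\omega(a^*\otimes b)=\langle D(a)\Omega,Rb\Omega_\nu\rangle
=\langle\eta(D(a))\Omega_\nu,b\Omega_\nu\rangle .
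\]
By \eqref{rij}, $\omega=\mu\odot_\lambda\tilde\nu$.

(b) The first claim follows from (M2). Let $E:A\to B$ be the conditional
expectation. The relatively independent joining of $\mathbf{A}$ and
$\tilde{\mathbf{B}}$ over $\mathbf{B}$ is
$a\otimes b\mapsto\langle\Omega_\nu,E(a)b\Omega_\nu\rangle$. It is also a
joining over $\mathbf{F}$, since $E$ fixes $F$. Disjointness and \eqref{rij}
give $\langle\Omega_\nu,(E(a)-D(a))b\Omega_\nu\rangle=0$ for all $b\in B'$.
Since $B'\Omega_\nu$ is dense and $\Omega_\nu$ is separating for $B$, we get
$E=D$, and so $B=F$.
\end{proof}

\section{Relative ergodicity}

An \emph{identity system} is one on which $G$ acts trivially. The fixed point
algebra $A^\alpha$ gives the largest identity subsystem $\mathbf{A}^\alpha$,
which is modular by (M1). One calls $\mathbf{A}$ \emph{ergodic relative to} a
subsystem $\mathbf{F}$ if $A^\alpha\subset F$.

\begin{theorem}
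For a modular identity subsystem $\mathbf{F}$ of $\mathbf{A}$, the following
are equivalent.
\begin{itemize}
\item[(i)] $\mathbf{A}$ is ergodic relative to $\mathbf{F}$.
\item[(ii)] $\mathbf{A}$ and $\tilde{\mathbf{B}}$ are disjoint over
$\mathbf{F}$ whenever $\mathbf{B}$ is an identity system with $\mathbf{F}$ as a
modular subsystem.
\item[(iii)] This holds for $\mathbf{B}=\mathbf{A}^\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{criterion}(b) gives (ii)$\Rightarrow$(iii)$\Rightarrow$(i).
Assume (i), and let $Q$ be the projection onto the $U$-fixed vectors. For
$a\in A$, Lemma \ref{convex} shows that the closed convex hull of $U_Ga\Omega$
contains a fixed vector of the form $a_0\Omega$, and then $a_0\in A^\alpha$. As
$Q$ is constant on this hull, $Qa\Omega=a_0\Omega$. Thus
$QH\subset\overline{F\Omega}$. If $V_g=1$ and $RV_g=U_gR$ for all $g$, then $R$
has its range in $QH$, so Proposition \ref{criterion}(a) gives (ii).
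\end{proof}

\section{Compact subsystems}

\begin{definition}
Let $H_0$ be the set of $x\in H$ whose orbit $U_Gx$ is totally bounded. The
system $\mathbf{A}$ is \emph{compact} if $H_0=H$. Let $S$ be the set of
$a\in A$ whose orbit $\{\alpha_g(a):g\in G\}$ spans a finite dimensional space,
and put $A^K=S''$.
\end{definition}

The set $H_0$ is a closed $U$-invariant subspace, and we write $P$ for the
projection onto it. The set $S$ is an $\alpha$-invariant unital $\ast$-algebra,
and $S\Omega\subset H_0$.

Recall that a non-zero $u\in A$ is an \emph{eigenoperator} if
$\alpha_g(u)=\chi(g)u$ for some function $\chi:G\to\mathbb{C}$. Eigenvectors of
$U$ and their eigenvalues $\chi$ are defined in the same way. If $G$ is
abelian, then $S$ is the linear span of the eigenoperators. Indeed, for
$a\in S$ the $U_g$ are commuting unitaries on the finite dimensional space
$\operatorname{span}U_Ga\Omega\subset A\Omega$, so they are simultaneously
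diagonalizable there, and $\Omega$ is separating. For abelian $G$, therefore,
$A^K$ is the algebra defined in \cite{D3}.

The next lemma is the main step.

\begin{lemma}\label{main}
If $a\in A$ is self-adjoint, then $Pa\Omega$ belongs to
$L:=\overline{S_{sa}\Omega}$.
\end{lemma}

\begin{proof}
In this proof $H$ is a real Hilbert space, with inner product
$(x|y)=\operatorname{Re}\langle x,y\rangle$. Note that $L$ is a closed
$U$-invariant real subspace of $H_0$. Put $x=a\Omega$ and define real linear
operators
\[
r_gy=(U_gx|y)\,U_gx\qquad(g\in G,\ y\in H).
\]
Let $k$ be the element of least norm in the closed convex hull of the $r_g$,
taken in the Hilbert space of real Hilbert--Schmidt operators. Then $k$ is
compact and symmetric. Since $U_hr_gU_h^*=r_{hg}$, it commutes with every $U_h$
by Lemma \ref{convex}(a).

(i) We show that $kH\subset L$. For fixed $y$, the vector $ky$ lies in the
closed convex hull of the vectors $r_gy=(U_gx|y)\,\alpha_g(a)\Omega$. Hence
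$ky\in A_{sa}\Omega$ by Lemma \ref{convex}(b). An eigenspace of $k$ for a
non-zero eigenvalue is thus contained in $A_{sa}\Omega$. It is also finite
dimensional and $U$-invariant, so, $\Omega$ being separating, it is contained
in $S_{sa}\Omega$. The spectral theorem for $k$ gives $kH\subset L$.

(ii) Let $z$ be the component of $Px$ orthogonal to $L$. Then $z\in H_0$ and
$(z|x)=(z|Px)=\|z\|^2$. Suppose that $\delta:=\|z\|^2/2>0$. Choose
$z_1,\dots,z_n$ in the orbit of $z$ such that each $U_gz$ lies within
$\delta/\|x\|$ of some $z_j$. For this $j$,
\[
(z_j|U_gx)\ge(U_gz|U_gx)-\delta=\delta .
\]
Hence $\sum_j(z_j|r_gz_j)=\sum_j(z_j|U_gx)^2\ge\delta^2$ for every $g$. The
inequality passes to the closed convex hull, giving
$\sum_j(z_j|kz_j)\ge\delta^2$. But $kz_j\in L$ by (i), while the whole orbit of
$z$ is orthogonal to $L$. This contradiction shows that $z=0$.
\end{proof}

\begin{theorem}\label{largest}
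For every system $\mathbf{A}$,
\[
A^K=\{a\in A:a\Omega\in H_0\}\qquad\text{and}\qquad
\overline{A^K\Omega}=H_0 .
\]
The algebra $A^K$ gives a compact modular subsystem $\mathbf{A}^K$, which
contains every compact subsystem and has the same eigenvalues as $\mathbf{A}$.
If $G$ is abelian, then $A^K$ is generated by the eigenoperators, and $H_0$ is
the closed span of the eigenvectors of $U$.
\end{theorem}

\begin{proof}
As $A^K$ is the strong closure of $S$, we have
$A^K\Omega\subset\overline{S\Omega}\subset H_0$. Given $a\in A$, apply Lemma
\ref{main} to its real and imaginary parts to obtain $s_n\in S$ with
\[
s_n\Omega\to Pa\Omega\qquad\text{and}\qquad s_n^*\Omega\to Pa^*\Omega .
\]
Since $PA\Omega$ is dense in $H_0$, this gives
$\overline{S\Omega}=\overline{A^K\Omega}=H_0$.

Now suppose that $a\Omega\in H_0$. For $x=b\Omega$ with $b\in A'$ we have
$s_nx=bs_n\Omega\to ax$. The sequence $s_n^*x=bs_n^*\Omega$ also converges. Its
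limit is $a^*x$, because
$\langle s_n^*x,y\rangle=\langle x,s_ny\rangle\to\langle a^*x,y\rangle$ for all
$y$ in the dense subspace $A'\Omega$. So for $c\in S'$ and $x,y\in A'\Omega$,
\[
\langle x,cay\rangle=\lim_n\langle x,cs_ny\rangle
=\lim_n\langle s_n^*x,cy\rangle=\langle x,acy\rangle .
\]
Therefore $a\in S''=A^K$, and both equalities are proved.

The algebra $S$ is invariant under $\alpha$ and, by (M1), under $\sigma^\mu$.
Hence so is $A^K$. A subsystem $\mathbf{F}$ has GNS space $\overline{F\Omega}$,
so it is compact if and only if $F\Omega\subset H_0$, that is, $F\subset A^K$.
Every eigenvector of $U$ lies in $H_0$, the GNS space of $\mathbf{A}^K$, so the
eigenvalues agree. If $G$ is abelian, then $S$ is spanned by the
eigenoperators, and the last assertion follows from $A^K=S''$ and
$H_0=\overline{S\Omega}$.
\end{proof}

For abelian $G$ this is \cite[Theorem 5.4]{D3}; the isomorphism there becomes
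an equality because we identify $A$ with its GNS image. Once
$\overline{S\Omega}=H_0$ is known, the second paragraph of the proof could be
replaced by an appeal to the conditional expectation in (M2). The direct
computation shows that the two equalities do not depend on that theorem. Note
also that eigenoperators do not suffice for non-abelian groups: the permutation
action of the symmetric group on $\mathbb{C}^3$ is compact, yet its only
eigenoperators are scalars.

We can now deduce the disjointness theorem.

\begin{theorem}\label{disjoint}
For a compact modular subsystem $\mathbf{F}$ of $\mathbf{A}$, the following are
equivalent.
\begin{itemize}
\item[(i)] $F=A^K$.
\item[(ii)] $\mathbf{A}$ and $\tilde{\mathbf{B}}$ are disjoint over
$\mathbf{F}$ whenever $\mathbf{B}$ is a compact system with $\mathbf{F}$ as a
modular subsystem.
\item[(iii)] This holds for $\mathbf{B}=\mathbf{A}^K$.
\end{itemize}
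\end{theorem}

\begin{proof}
By Theorem \ref{largest}, $\mathbf{A}^K$ is a compact modular subsystem
containing $\mathbf{F}$. Proposition \ref{criterion}(b) therefore gives
(ii)$\Rightarrow$(iii)$\Rightarrow$(i).

Assume (i), and let $\mathbf{B}$ be as in (ii). A bounded operator
$R:H_\nu\to H$ with $RV_g=U_gR$ maps totally bounded orbits to totally bounded
orbits. Its range thus lies in $H_0$, which equals $\overline{F\Omega}$ by
Theorem \ref{largest}. Proposition \ref{criterion}(a) gives (ii).
\end{proof}

For abelian $G$ this is \cite[Theorem 5.6]{D3}. There (i) is phrased as
``$\mathbf{F}$ is isomorphic to $\mathbf{A}^K$'', which in the sense of
\cite[Definition 2.3]{D3} means that the imbedding is onto.

Finally, call $\mathbf{A}$ \emph{weakly mixing} if $H_0=\mathbb{C}\Omega$. By
Theorem \ref{largest} this agrees with the definition in \cite{D3} when $G$ is
abelian, so the next result contains \cite[Corollaries 5.5 and 5.7]{D3}.

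\begin{corollary}
A system $\mathbf{A}$ is weakly mixing if and only if $A^K=\mathbb{C}1$, and
this holds if and only if it is disjoint from every compact system.
\end{corollary}

\begin{proof}
The first equivalence follows from Theorem \ref{largest}. For the second, take
$F=\mathbb{C}1$ in Theorem \ref{disjoint}. Disjointness over $\mathbf{F}$ is
then ordinary disjointness, and every compact system is the commutant of a
compact system, namely of its own commutant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Alaoglu and G. Birkhoff, \emph{General ergodic theorems}, Ann.
of Math. (2) 41 (1940), 293--309.

\bibitem{BCM} J. Bannon, J. Cameron and K. Mukherjee, \emph{On noncommutative
joinings}, Int. Math. Res. Not. IMRN (2018); arXiv:1905.06719.

\bibitem{BCM2} J. Bannon, J. Cameron and K. Mukherjee, \emph{Noncommutative
joinings II}, Groups Geom. Dyn. 15 (2021), 553--575.

\bibitem{BGKS} A. B\'atkai, U. Groh, D. Kunszenti-Kov\'acs and M. Schreiber,
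\emph{Decomposition of operator semigroups on W*-algebras}, Semigroup Forum 84
(2012), 8--24.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics 1}, 2nd ed., Springer, New York, 1987.

\bibitem{D} R. Duvenhage, \emph{Joinings of W*-dynamical systems}, J. Math.
Anal. Appl. 343 (2008), 175--181.

\bibitem{D3} R. Duvenhage, \emph{Relatively independent joinings and subsystems
of W*-dynamical systems}, arXiv:1005.2849 (2010).

\bibitem{F} H. Furstenberg, \emph{Recurrence in Ergodic Theory and
Combinatorial Number Theory}, Princeton Univ. Press, Princeton, 1981.

\bibitem{JS} A. Jamneshan and P. Spaas, \emph{On compact extensions of tracial
W*-dynamical systems}, arXiv:2209.10238.

\bibitem{NSZ} C. P. Niculescu, A. Str\"oh and L. Zsid\'o, \emph{Noncommutative
extensions of classical and multiple recurrence theorems}, J. Operator Theory
50 (2003), 3--52.

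\bibitem{RV} V. Runde and A. Viselter, \emph{Ergodic theory for quantum
semigroups}, J. London Math. Soc. (2) 89 (2014), 941--959.

\bibitem{St} \c{S}. Str\u{a}til\u{a}, \emph{Modular Theory in Operator
Algebras}, Abacus Press, Tunbridge Wells, 1981.

\bibitem{T} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer,
Berlin, 2003.

\end{thebibliography}

\end{document}
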